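\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title{Bosonic Qiskit Gates on Qubits\\ at Nearly Linear Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Programs for hybrid qubit/oscillator processors can be written in Bosonic Qiskit, which stores the lowest $N=2^k$ Fock states of a mode in $k$ qubits and simulates each gate as a matrix of dimension at least $N$. Running such programs on qubit hardware requires a compiler. The best previous constructions for this encoding use the quantum Hermite transform, whose lowest known cost is $\widetilde O(L^3)$ gates at error $\eps$, where $L=k+\log_2(1/\eps)$. We give a Hermite transform with $O(L\log^3L)$ Clifford+$T$ gates and use it to compile every gate of the Bosonic Qiskit instruction set at the same cost. A beamsplitter requires $\Omega(L)$ gates, so the dependence on both cutoff and precision is optimal up to the factor $\log^3L$. The construction replaces phase estimation by a reversible change from polar to Cartesian coordinates, and it replaces the evaluation of $n!$ by a coin with a suitable bias. The compiled circuits reproduce the matrix elements of the untruncated gates and herald leakage past the cutoff. We also cover use cases in Wigner function measurement, the Bose-Hubbard model, and rotations of large spins.
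\end{abstract}

\begin{IEEEkeywords}
quantum, boson, Qiskit, Hermite transform, compilation
\end{IEEEkeywords}

\section{Introduction}

Photons, phonons and gauge fields have infinitely many levels, and a qubit computer must truncate them. The most compact choice is to write the boson number in binary. Bosonic Qiskit, introduced by Stavenger et al.~\cite{bq}, uses this encoding to simulate hybrid qubit/oscillator circuits classically. Its gates are supplied as matrices whose dimension is exponential in the number $k$ of qubits per mode, and transpilation to qubit hardware was left as future work. The cost of that transpilation determines how much is gained, gate for gate, by building oscillators into a processor~\cite{isa}.

The difficulty is that Kerr and other number-dependent gates are simple in the Fock basis, while Gaussian gates are simple in the position basis. Compilations that stay in the Fock basis split the generator into sparse pieces~\cite{isa,crane}. Lu, Bakalov and Liu~\cite{lu} instead encode position, and obtain $O(\log^2(N+\log(1/\eps)))$ gates per Gaussian operation at cutoff $N$ and error $\eps$. That count concerns a different encoding and is not a count over a finite gate set. The two bases are connected by the quantum Hermite transform. Writing $L$ for $\log_2(N/\eps)$, Jain et al.~\cite{jain} implemented it with $O(L^3\log(1/\eps))$ gates. It was then used to compile beamsplitters~\cite{iyer} and other Gaussian gates~\cite{qopt} in the Fock encoding. Guan, Katiyar and Luo~\cite{gkl} recently gave a transform with $\widetilde O(L^3)$ gates, including rotation synthesis, and $O(L^2)$ ancillas. To our knowledge this is the best previous bound.

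Faster arithmetic alone does not make these circuits nearly linear. Both transforms prepare a state next to a copy of the boson number $n$ and then erase the copy by phase estimation, using a controlled evolution of a whole register for each bit of $n$. In addition, the amplitudes contain the factor $1/\sqrt{n!}$. We know of no way to compute $\Theta(L)$ of its leading bits in nearly linear time for all $n<N$.

In this work, we remove both obstacles and obtain circuits of $O(L\log^3L)$ gates. Like~\cite{gkl}, we pass through a circular mode of a two-dimensional oscillator and use rejection sampling with a constant number of amplification rounds. We prepare the mode in polar coordinates, where one Fourier transform turns the register holding $n$ into the angle, so that no copy remains to be erased. We then move to Cartesian coordinates with a permutation of basis states. This step is a variant of the resampling method of Kitaev and Webb~\cite{kw}, for which a general theorem with polylogarithmic cost appears in~\cite{su2}. Finally, we never compute $n!$. Its deviation from Stirling's formula enters as the bias of a coin that can be tossed in nearly linear time. All results are analytical, and we report no implementation.

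\section{Hybrid Qubit/Continuous-Variable Quantum Model}

A bosonic mode, or qumode, has Hilbert space $L^2(\mathbb R)$. We use the quadratures $X=\sqrt{2\pi}\,x$ and $P=-i\partial_x/\sqrt{2\pi}$, with $a=(X+iP)/\sqrt2$ and $\hat n=a^\dagger a$. The Fock state $\ket n$ has wave function $h_n$, where
\begin{equation}\label{eq:gen}
\sum_{n\ge0}h_n(x)\frac{\zeta^n}{\sqrt{n!}}
=2^{1/4}e^{-\pi x^2+2\sqrt\pi x\zeta-\zeta^2/2}.
\end{equation}
The Fourier transform $(\cF f)(\xi)=\int f(x)e^{-2\pi ix\xi}dx$ satisfies $\cF h_n=(-i)^nh_n$ and turns $P$ into multiplication by $\sqrt{2\pi}\,\xi$.

Table~\ref{tab:gates} lists the instruction set of~\cite{bq}. Each qumode is stored in $k\ge1$ qubits, with cutoff $N=2^k$. We write $\Pi$ for the projector onto states with fewer than $N$ bosons in every mode, and identify its range with the state space of these qubits. Throughout,
\begin{equation}
0<\eps\le\tfrac14,\qquad L=k+\lceil\log_2(1/\eps)\rceil .
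\end{equation}
We allow $|\theta|\le2^L$ for displacements, $|\theta|\le L$ for squeezing, and any value of the other parameters.

\begin{table}
\caption{The Bosonic Qiskit instruction set~\cite{bq}.}
\label{tab:gates}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|}
\hline
Phase space rotation & $e^{i\theta\hat n}$\\
Displacement & $e^{\theta a^\dagger-\theta^*a}$\\
Single-mode squeezing & $e^{(\theta^*aa-\theta a^\dagger a^\dagger)/2}$\\
Two-mode squeezing & $e^{\theta^*ab-\theta a^\dagger b^\dagger}$\\
Beamsplitter & $e^{\theta a^\dagger b-\theta^*b^\dagger a}$\\
\hline
Controlled rotation & $e^{i\theta\sigma^z\otimes\hat n}$\\
Controlled displacement & $e^{\sigma^z\otimes(\theta a^\dagger-\theta^*a)}$\\
Controlled beamsplitter & $e^{\sigma^z\otimes(\theta a^\dagger b-\theta^*b^\dagger a)}$\\
SNAP on level $n$ & $e^{i\theta\sigma^z\otimes\ket n\bra n}$\\
Exponential SWAP & $e^{i(\theta/2)\mathrm{SWAP}}$\\
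\hline
\end{tabular}
\end{table}

Our circuits are unitary, use ancillas initialized to $\ket0$, and consist of the gates $H$, $S$, $T$, CNOT and their inverses, with no connectivity constraint. We count all gates. Toffoli, Fredkin and controlled-$H$ gates have exact constant-size circuits in this set. A circuit $C$ \emph{compiles} a gate $G$ to error $\eps$ if
\begin{equation}\label{eq:compile}
\big\|\bra0_{\rm anc}C\ket0_{\rm anc}-\Pi G\Pi\big\|\le\eps
\end{equation}
in operator norm. Here $G$ is the infinite-dimensional gate, including its global phase. There is no subnormalization: if $G$ keeps a state below the cutoff, the ancillas return to $\ket0$ with probability at least $1-2\eps$.

\section{Compiling Bosonic Qiskit}

This section proves the following two results.

\begin{theorem}\label{thm:gates}
Every gate in Table~\ref{tab:gates} can be compiled to error $\eps$ with $O(L\log^3L)$ gates.
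\end{theorem}

\begin{theorem}\label{thm:qht}
There is a constant $c_0$ with the following property. Let $M$ be the least power of four that is at least $c_0(N+\log_2(1/\eps))$. Then a circuit of $O(L\log^3L)$ gates implements the linear map
\begin{equation}\label{eq:qht}
\ket n\ket0_{\rm anc}\mapsto
M^{-1/4}\sum_{j=-M/2}^{M/2-1}h_n\Big(\frac j{\sqrt M}\Big)\ket j\ket0_{\rm anc}
\end{equation}
to within $\eps$ in norm on every normalized superposition of $n=0,\dots,N-1$.
\end{theorem}

Equation~\eqref{eq:qht} is the Hermite transform of~\cite{jain,gkl} in our units, up to the sign convention $(-1)^n$ of~\cite{jain}. The grid size has the same order as in~\cite{gkl}. All circuits can be constructed classically in time polynomial in $L$, given $O(L)$ bits of the parameters, with angles reduced modulo $2\pi$.

\subsection{Summary of the guiding example}

Consider the cat state circuit of~\cite{bq}, in which a controlled displacement is placed between two Hadamard gates on the control. To compile the displacement, we load the Fock register into a position register, apply a phase in the momentum basis, and undo the loading. Almost all of the work is in the loading. It uses the functions
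\begin{align}
g_n(s)&=\sqrt{s^ne^{-s}/n!}\qquad(s\ge0),\\
F_n(x,y)&=\frac{\big(\sqrt\pi(x+iy)\big)^n}{\sqrt{n!}}\,e^{-\pi(x^2+y^2)/2},
\end{align}
with $g_n(s)=0$ for $s<0$, and proceeds as follows:
\begin{equation}\label{eq:chain}
\begin{split}
\ket n&\to\ket n\otimes g_n(s)\to g_n(s)e^{2\pi in\tau}\\
&\to F_n(x,y)\to h_n(t)h_0(x)\to h_n(t).
\end{split}
\end{equation}
The first and last arrows prepare and unprepare a nonnegative wave function. The second is a Fourier transform, and the third is an area-preserving change of coordinates. The fourth comes from the identity
\begin{equation}\label{eq:bargmann}
e^{\pi ixy}F_n(x,y)=\int h_n(t)h_0(t-x)e^{2\pi ity}\,dt,
\end{equation}
which is a form of the Bargmann transform~\cite{folland}. To check it, multiply both sides by $\zeta^n/\sqrt{n!}$ and sum over $n$. By~\eqref{eq:gen} and a Gaussian integral, both sides become $\exp(\sqrt\pi\zeta(x+iy)+\pi ixy-\pi(x^2+y^2)/2)$.

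\subsection{Instantiating the position registers}

Let $q$ be an even integer, eventually a large constant multiple of $L$. Whenever needed we assume that $q/L$ exceeds a suitable constant. A position register has $2q$ qubits and holds, in two's complement, a point of
\begin{equation}
\Lambda=\Delta\mathbb Z\cap[-2^{q-1},2^{q-1}),\qquad\Delta=2^{-q}.
\end{equation}
Addition wraps around. For a function $f$ of $d\le2$ variables, put $\ket f=\Delta^{d/2}\sum_{x\in\Lambda^d}f(x)\ket x$.

We call a quantity \emph{negligible} if it is at most $2^{C_1L-c_1q}$ for absolute constants $C_1,c_1>0$, and write $\approx$ for equality up to a negligible error in norm. Negligibility survives a constant number of sums and square roots, and multiplication by $2^{O(L)}$. Our input spaces have dimension at most $2N^2$, so it suffices to bound errors on basis states, provided that we keep track of their phases. Choosing $q=O(L)$ large enough then makes the total negligible error smaller than $\eps/2$.

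We call a Schwartz function \emph{tame} if $\|x^\alpha\partial^\beta f\|_2\le2^{O(L)}$ for all fixed multi-indices $\alpha,\beta$, with a constant that depends only on $\alpha,\beta$. The functions $h_n$ with $n<N$ are tame, because $x$ and $\partial_x$ are linear in $a$ and $a^\dagger$. Tameness is preserved by each of the following operations:
\begin{itemize}
\item tensor products and fixed invertible linear substitutions;
\item a Fourier transform in one variable;
\item multiplication by $e^{iQ}$, where $Q$ is a real polynomial of degree at most two with coefficients at most $2^{O(L)}$ in size.
\end{itemize}
In particular, $F_n$ is tame by~\eqref{eq:bargmann}. By Sobolev embedding, a tame function satisfies
\begin{equation}\label{eq:decay}
|f(x)|+|\nabla f(x)|\le2^{O(L)}(1+|x|)^{-4}.
\end{equation}

\begin{lemma}\label{lem:sample}
If $f$ and $f'$ are tame, then $\braket{f'|f}\approx\int\overline{f'}f$. The discrete Fourier transform of one position register maps $\ket f$ to $\approx\ket{\cF f}$, where $\cF$ acts on the corresponding variable. The same holds for the inverse transforms.
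\end{lemma}

\begin{proof}
The inner product is a Riemann sum, with error at most $2^{O(L)}\Delta$ by~\eqref{eq:decay}. For the second claim, take a centered grid of spacing $\kappa$ and width $\ell$. Poisson summation shows that the discrete Fourier transform acts exactly as
\begin{equation}\label{eq:poisson}
\begin{split}
\sqrt\kappa\sum_x&\sum_{l\in\mathbb Z}f(x+l\ell)\ket x\\
&\mapsto\frac1{\sqrt\ell}\sum_\xi\sum_{l\in\mathbb Z}(\cF f)(\xi+l/\kappa)\ket\xi,
\end{split}
\end{equation}
where $\xi$ runs over the centered grid of spacing $1/\ell$ and width $1/\kappa$. Set $\kappa=1/\ell=\Delta$. By~\eqref{eq:decay}, the terms with $l\ne0$ on either side sum to at most $2^{O(L)}\Delta^4$ at each point. They therefore contribute at most $2^{O(L)}\Delta^{4-d/2}$ in norm. The inverse is treated in the same way.
\end{proof}

\subsection{Arithmetic, amplitudes and phases}\label{sec:tools}

The tools in this subsection are known, or are routine combinations of known ones. We call a circuit \emph{cheap} if it has $O(q\log^3q)$ gates.

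\textbf{Arithmetic.} A multitape Turing machine multiplies $b$-bit integers in time $O(b\log b)$~\cite{hvdh}. It can therefore compute quotients and square roots to $b$ bits in time $O(b\log b)$, and $\pi$, $\exp$, $\log$, $\sin$, $\cos$ and $\arctan$ in time $O(b\log^2b)$~\cite{brent}. A computation of time $t$ has a Boolean circuit of size $O(t\log t)$~\cite{pf}, which can be made reversible, with clean scratch space, at constant overhead~\cite{bennett}. With the usual range reduction, a fixed expression in these functions can thus be evaluated cheaply to absolute error $2^{-q}$, provided that its intermediate values and their derivatives are bounded by $2^{O(q)}$. We stop each machine after a fixed time, so it returns some value on every input.

\textbf{Amplitudes from coins.} Suppose that a Boolean circuit accepts $x$ with probability $\rho(x)$ over uniformly random bits. Apply Hadamard gates to a register for those bits, flip a flag upon rejection, and apply Hadamard gates again. This multiplies $\ket x$ by exactly $\rho(x)$ in the component where all ancillas are zero. Comparing the random bits with a computed number gives the inequality test of~\cite{sanders}.

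\textbf{Amplification.} Suppose that the component of a circuit's output with all ancillas zero is within $\eta$ of $\sin(\frac\pi{4j+2})\ket\phi$, for a unit vector $\ket\phi$ and a constant $j$. Then $j$ rounds of amplitude amplification produce $\ket\phi$, with the same phase and with all ancillas zero, to within $O(\eta)$~\cite{bhmt}. This works coherently in any control register that the circuit leaves unchanged.

\textbf{Phases.} We use phase kickback~\cite{ksv} from the state
\begin{equation}
\ket\nabla=2^{-q}\sum_{y=0}^{4^q-1}\zeta_y\ket y,\qquad\zeta_y=e^{-2\pi iy/4^q}.
\end{equation}
Adding $j$ to its leading $b$ qubits multiplies it by $e^{2\pi ij/2^b}$ and takes $O(b)$ gates. Hence any cheaply computable phase can be applied cheaply, with error $O(2^{-q})$.

To prepare $\ket\nabla$, take the uniform superposition of $y$, a bit $c$, and a $q$-bit integer $z$. Compute an integer $t\in[0,2^q]$ such that $2^{1-q}t-1$ is within $O(2^{-q})$ of $\operatorname{Re}\zeta_y$ if $c=0$, and of $\operatorname{Im}\zeta_y$ if $c=1$. Apply $i^c(-1)^{[z\ge t]}$, uncompute $t$, and apply Hadamard gates to $c$ and $z$. The component with $c=z=0$ is within $O(2^{-q})$ of $\frac12\ket\nabla$, so one round of amplification finishes a cheap preparation. We run it at the start of a circuit and undo it at the end. It contributes an error $O(2^{-q})$ however often the state is used, and from now on we treat $\ket\nabla$ as exact. See~\cite{zhang} for related resource state preparations in Clifford+$T$ compilation.

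\textbf{Fourier transforms.} Following Cleve and Watrous~\cite{cw}, a Fourier transform on $b\le2q$ qubits splits into transforms on $\lceil b/2\rceil$ and $\lfloor b/2\rfloor$ qubits, a reordering, and a phase $e^{\pm2\pi ijj'/2^b}$, where $j,j'$ are the contents of the two halves. The phase costs a multiplication and an addition into $\ket\nabla$, or $O(b\log^2b)$ gates. The recursion gives $O(b\log^3b)$ gates in total and is exact.

\subsection{Preparing the radial state}\label{sec:radial}

For $n\ge1$, define the Stirling remainder $\mu(n)$ by
\begin{equation}
n!=\sqrt{2\pi n}\,(n/e)^ne^{\mu(n)},
\end{equation}
and set $\mu(0)=0$. Then $g_n=e^{-\mu(n)/2}\tilde g_n$, where $\tilde g_0=g_0$ and
\begin{equation}\label{eq:gtilde}
\tilde g_n(s)^2=\frac{(s/n)^ne^{n-s}}{\sqrt{2\pi n}}\qquad(n\ge1,\ s\ge0).
\end{equation}
The function $\tilde g_n$ is cheap to evaluate through its logarithm, rounding very small values to zero. The remaining factor is only a normalization, but a constant number of amplification rounds requires the success amplitude to be right to exponential accuracy. We supply it with a coin.

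\begin{lemma}\label{lem:coin}
There is a Boolean circuit of size $O(q\log^3q)$ that, given $n<N$ and uniformly random bits, accepts with probability $e^{-\mu(n)/2}+O(2^{-q})$.
\end{lemma}

\begin{proof}
Accept if $n=0$. Otherwise let $\beta(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. This function is $1$-Lipschitz and takes values in $[0,\frac14]$. The definition of $\mu$ and an integration by parts give
\begin{equation}
\begin{split}
\mu(n)-\mu(n+1)&=(n+\tfrac12)\log(1+\tfrac1n)-1\\
&=\frac12\int_n^{n+1}\frac{\beta(x)}{x^2}\,dx .
\end{split}
\end{equation}
Summing, and using $\mu(n)\to0$, gives a classical integral for $\mu$. After the substitution $y=1/x$ it reads
\begin{equation}
p:=\frac{\mu(n)}2=\frac14\int_0^{1/n}\beta(1/y)\,dy\le\frac1{16}.
\end{equation}

We turn this into a coin of bias $e^{-p}$ by von Neumann's alternating series method~\cite{vn}, a standard Bernoulli factory~\cite{buffon}. Let $Y_j,Z_j$ for $j\ge1$ be independent and uniform on $[0,1)$, and let $E_j$ be the event
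\begin{equation}
Y_j<1/n\quad\text{and}\quad Z_j<\beta(1/Y_j)/(4j).
\end{equation}
These events are independent and $\Pr[E_j]=p/j$. Let $R$ be the largest $r\ge0$ for which $E_1,\dots,E_r$ all occur. Then $\Pr[R\ge r]=p^r/r!$, so
\begin{equation}
\Pr[R\text{ is even}]=\sum_{r\ge0}(-1)^r\frac{p^r}{r!}=e^{-p}.
\end{equation}
We accept when $R$ is even. Since $\Pr[R\ge q]\le2^{-q}$, it suffices to decide $E_1,\dots,E_q$.

Each event can be decided from few bits. For $b=4,8,16,\dots$, let $y,z,\nu$ be $Y_j,Z_j,1/n$ truncated to $b$ fractional bits. If $y<2^{-b/4}$ or $y=\nu$, go to the next value of $b$. Otherwise $Y_j<1/n$ holds exactly when $y<\nu$, and $|1/Y_j-1/y|\le2^{-b/2}$. Compute a number $\gamma$ within $2^{-b}$ of $\beta(1/y)/(4j)$. It is within $2^{-b/2}/2$ of $\beta(1/Y_j)/(4j)$. If $|z-\gamma|>2^{1-b/2}$, the second inequality in $E_j$ holds exactly when $z<\gamma$, and we stop. If not, go to the next value of $b$.

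As $z$ is independent of $\gamma$, the test at precision $b$ is inconclusive with probability $O(2^{-b/4})$. The final precision $B_j$ therefore satisfies $\Pr[B_j\ge t]=O(2^{-t/8})$, and $\mathbb E\,2^{B_j/16}\le C_2$ for an absolute constant $C_2$. The $B_j$ are independent, so Markov's inequality gives
\begin{equation}
\Pr\Big[\sum_{j\le q}B_j>C_3q\Big]\le C_2^{\,q}\,2^{-C_3q/16}\le2^{-q}
\end{equation}
for a large constant $C_3$. We reject as soon as this budget would be exceeded.

A Turing machine carries this out as follows. It first writes $C_3q$ bits of $1/n$ on one tape, and it reads random bits from another as needed. A test at precision $b$ takes time $O((b+\log q)\log q)$. The precisions of all tests sum to $O(q)$, so the worst-case time is $O(q\log^2q)$. Treating the random tape as an input and applying~\cite{pf} gives the circuit.
\end{proof}

\begin{lemma}\label{lem:prep}
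There are cheap circuits that map $\ket n\ket0$ to $\approx\ket n\ket{g_n}$ for all $n<N$, and $\ket0$ to $\approx\ket{h_0}$, with the ancillas returned to zero.
\end{lemma}

\begin{proof}
Let $\sigma$ be the power of two with $2\sqrt{n+1}\le\sigma<4\sqrt{n+1}$, and put $t=|s-n|/\sigma$. For $n\ge1$ and $s>0$,
\begin{equation}
\begin{split}
s-n-n\log\frac sn&=\int_0^{s-n}\frac{u\,du}{n+u}
\ge\frac{(s-n)^2}{2(n+|s-n|)}\\
&\ge\frac{t^2}{t+1/2}\ge t-\frac12 .
\end{split}
\end{equation}
Since $(2\pi n)^{-1/2}\le4/\sigma$ and $4\sqrt e<7$, we obtain
\begin{equation}\label{eq:envelope}
g_n(s)^2\le\tilde g_n(s)^2\le7\sigma^{-1}2^{-t}.
\end{equation}
This also holds for $n=0$, by inspection. The function $g_n^2$ is unimodal, is at most $1$, and has integral $1$. Its Riemann sum on $\Delta\mathbb Z$ is therefore $1+O(\Delta)$. By~\eqref{eq:envelope}, points outside the window $[n-q\sigma,n+q\sigma)$ carry weight $O(2^{-q})$.

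We first prepare a proposal state on this window, exactly. A chain of controlled-$H$ gates prepares in unary an index $j\in\{0,\dots,q-1\}$ with probability $2^{-j-1}$, the last value taking the remaining probability. Convert $j$ reversibly to binary and shift it to the integer $j\sigma/\Delta$. Apply Hadamard gates to the lowest $\log_2(\sigma/\Delta)$ bits, under the control of a mask computed from $n$. Put the sign bit in the state $\ket+$, let it control a NOT on all the other bits, and add $n/\Delta$. These steps are cheap and leave no garbage. They produce a state $\ket w$ with $w\ge0$ and
\begin{equation}
w(s)^2\ge2^{-t}/(4\sigma)
\end{equation}
on the window. The ratio $\rho(s)=\sin(\pi/18)\,\tilde g_n(s)/w(s)$ is cheap to compute and is at most $\sqrt{28}\sin(\pi/18)<1$.

Now multiply the amplitude by $\rho(s)$ using an inequality test, and by $e^{-\mu(n)/2}$ using the coin of Lemma~\ref{lem:coin}. Both factors are accurate to $O(2^{-q})$. The component with all ancillas zero is $\approx\sin(\pi/18)\ket{g_n}$, and four rounds of amplification finish the preparation.

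For $h_0$, use the same construction with center $0$, $\sigma=1$, and no coin. Here $h_0(x)^2=\sqrt2e^{-2\pi x^2}\le7\cdot2^{-|x|}$, and the norm is controlled by Lemma~\ref{lem:sample}.
\end{proof}

\subsection{Changing from polar to Cartesian coordinates}\label{sec:polar}

After Lemma~\ref{lem:prep}, pad the register holding $n$ to $q$ qubits and apply the Fourier transform with positive exponent. Read the result as $\tau\in\Delta\mathbb Z\cap[-\frac12,\frac12)$, and copy its sign bit to extend it to a position register. The state is now $\approx\ket{A_n}$, where
\begin{equation}
\ket{A_n}=\Delta\sum_{s,\tau}g_n(s)e^{2\pi in\tau}\ket{s,\tau}.
\end{equation}
Define $\Phi(s,\tau)=\sqrt{s/\pi}\,(\cos2\pi\tau,\sin2\pi\tau)$. Then
\begin{equation}\label{eq:pullback}
g_n(s)e^{2\pi in\tau}=F_n(\Phi(s,\tau)).
\end{equation}
The map $\Phi$ preserves area, but rounding it to the grid does not give a bijection. We build a bijection on a larger register out of shears, which remain invertible after rounding. Write
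\begin{equation}
\sU(c)=\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad
\sV(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},
\end{equation}
and let $\sR(\varphi)$ be counterclockwise rotation by $\varphi$. Direct multiplication gives
\begin{align}
\sR(\varphi)&=\sU(-\tan\tfrac\varphi2)\,\sV(\sin\varphi)\,\sU(-\tan\tfrac\varphi2),\label{eq:rot}\\
\operatorname{diag}(c,1/c)&=\sU(c)\sV(-1/c)\sU(c-1)\sV(1)\sU(-1).\label{eq:scale}
\end{align}
The first formula is the familiar three-shear rotation~\cite{paeth}. For $|\varphi|\le\pi$, applying it twice with angle $\varphi/2$ gives six shears whose coefficients are at most $1$ in size.

\begin{lemma}\label{lem:polar}
A cheap circuit, independent of $n$, maps $\ket{A_n}\ket0$ to $\approx\ket{F_n}\ket0$ for all $n<N$.
\end{lemma}

\begin{proof}
Put $\delta=2^{-q/2}$ and $K=2^{q/100}$, so that $\delta^2=\Delta$. Use Hadamard gates to prepare two more position registers in the uniform superposition $\ket B$ of the points $w\in B=\Lambda^2\cap[0,\delta)^2$. Let $\Psi=\Phi^{-1}$, with the cut along the negative real axis. At a point $v$ with argument $\varphi$,
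\begin{equation}\label{eq:jac}
D\Psi(v)^{-1}=\sR(\varphi)\operatorname{diag}(1/\lambda,\lambda),\qquad\lambda=2\pi|v|.
\end{equation}
By~\eqref{eq:rot} and~\eqref{eq:scale}, this is a product of eleven shears.

Let $u=(s,\tau)$, and let $[\,\cdot\,]$ denote a computed approximation rounded to the grid. Perform three steps:
\begin{enumerate}
\item Replace $w$ by $v=w+[\Phi(u)]$.
\item Replace $u$ by $e=[\Psi(v)]-u$.
\item Apply to $e$ the eleven shears of~\eqref{eq:jac}, each in the form $e_1\leftarrow e_1+[c(v)e_2]$ or $e_2\leftarrow e_2+[c(v)e_1]$. Call the result $w'$.
\end{enumerate}
Each operation adds to a register, or to its negative, a function of the other registers. The whole map $(u,w)\mapsto(v,w')$ is therefore a permutation of $\Lambda^4$, whatever the arithmetic returns near the singularities. It is cheap.

Call $(u,w)$ \emph{good} if $1/K\le s\le K$, if $|\tau|\le\frac12-1/K$, and if $w\in B$ is at distance at least $K^2\Delta$ from the boundary of the square. The other pairs have negligible weight in $\ket{A_n}\ket B$. Indeed, small $s$ and large $|\tau|$ carry weight $O(1/K)$, large $s$ is controlled by~\eqref{eq:envelope}, and the excluded fraction of $B$ is $O(K^2\Delta/\delta)$.

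For a good pair, each bracket can be computed with error $O(\Delta)$, and
\begin{equation}
v=\Phi(u)+w+O(\Delta).
\end{equation}
The point $\Phi(u)$ has modulus between $\Omega(K^{-1/2})$ and $O(K^{1/2})$, and its distance from the cut is $\Omega(K^{-3/2})$, which is much larger than $\delta$. On the segment from $\Phi(u)$ to $v$ we therefore have $\|D\Psi\|=O(K^{1/2})$ and $\|D^2\Psi\|=O(K)$. Taylor expansion about $v$ gives
\begin{equation}
e=D\Psi(v)\,w+O(K\Delta).
\end{equation}
The matrix~\eqref{eq:jac} has norm $O(K^{1/2})$. Three of its shears have norm $O(K^{1/2})$ and the others have norm $O(1)$, so the rounding errors grow by at most $O(K^{3/2})$. All intermediate values in step 3 are $O(K^2\delta)$, and no register wraps around. We conclude that
\begin{equation}
w'=w+O(K^{3/2}\Delta),
\end{equation}
and hence that $w'\in B$.

By~\eqref{eq:pullback}, a good pair has amplitude $(\Delta^2/\delta)F_n(\Phi(u))$. Its image has amplitude $(\Delta^2/\delta)F_n(v)$ in the target state $\ket{F_n}\ket B$. By~\eqref{eq:decay}, the two values of $F_n$ differ by at most $2^{O(L)}\delta$. There are $O(K\delta^2/\Delta^4)$ good pairs, so the squared differences of the amplitudes sum to at most $2^{O(L)}K\delta^2$, which is negligible.

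The permuted state and the target thus agree, up to negligible error, on the image of the good pairs. The permuted state has norm $\approx1$ on this set, so the target does too. The target has total norm $\approx1$ by Lemma~\ref{lem:sample}, so it is also negligible outside this set. The two states are therefore negligibly close. Hadamard gates return $\ket B$ to $\ket0$.
\end{proof}

\subsection{Loading a Fock register}

We can now complete the chain~\eqref{eq:chain}.

\begin{lemma}\label{lem:load}
A cheap circuit $\cW$ maps $\ket n\ket0$ to $\approx\ket{h_n}\ket0$ for all $n<N$.
\end{lemma}

\begin{proof}
Sections~\ref{sec:radial} and~\ref{sec:polar} produce $\approx\ket{F_n}$. Apply the phase $e^{\pi ixy}$ and Fourier transform the register $y$. By~\eqref{eq:bargmann} and Lemma~\ref{lem:sample}, the result is $\approx$ the sampled state of $h_n(t)h_0(t-x)$. Replace $x$ by $t-x$. Wrap-around involves only points at distance $\Omega(1/\Delta)$ from the origin, which have negligible weight by~\eqref{eq:decay}. The state is now $\approx\ket{h_n}\ket{h_0}$, and we undo the preparation of $\ket{h_0}$ from Lemma~\ref{lem:prep}.
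\end{proof}

It remains to pass to the smaller grid of Theorem~\ref{thm:qht}.

\begin{proof}[Proof of Theorem~\ref{thm:qht}]
Mehler's formula~\cite{folland}, with parameter $\frac12$, reads
\begin{equation}
\sum_{n\ge0}2^{-n}h_n(x)^2=\sqrt{8/3}\;e^{-2\pi x^2/3}.
\end{equation}
Hence $|h_n(x)|\le2^{N/2}e^{-x^2}$ for $n<N$. On a grid of spacing at most $1$, discarding the samples outside a centered window of width $\ell\ge\sqrt M$ changes the sampled state by
\begin{equation}\label{eq:tail}
O\big(\sqrt\ell\,2^{N/2}e^{-\ell^2/4}\big)=O\big(2^{N/2}e^{-M/5}\big).
\end{equation}
The same bound holds for the terms with $l\ne0$ on either side of~\eqref{eq:poisson}, when both grids have width at least $\sqrt M$.

Write $M=4^p$. Since $p=O(L)$, we may assume $p\le q$. Apply the phase $i^n$, which involves at most the two lowest bits of $n$, and then apply $\cW$. Next perform three operations.
\begin{enumerate}
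\item Narrow the grid from width $2^q$ to $2^p$. Inside the narrower window the leading $q-p$ bits equal the new sign bit, so CNOT gates clear them.
\item Fourier transform the remaining $q+p$ qubits. By~\eqref{eq:poisson}, this gives samples of $i^n\cF h_n=h_n$ with spacing $2^{-p}$ and width $2^q$.
\item Narrow this grid to width $2^p$ in the same way.
\end{enumerate}
The result is the right side of~\eqref{eq:qht}, up to a negligible error and a constant number of errors~\eqref{eq:tail}. On superpositions the latter contribute $O(\sqrt N2^{N/2}e^{-M/5})$, which is at most $\eps/2$ if $c_0$ is large enough. The circuit is cheap and $q=O(L)$.
\end{proof}

\subsection{Adding gates to the circuit}

\begin{proof}[Proof of Theorem~\ref{thm:gates}]
We go through Table~\ref{tab:gates}.

\textbf{Diagonal gates and exponential SWAP.} The rotation, controlled rotation and SNAP gates apply cheaply computable phases. For the exponential SWAP, use two Hadamard gates and $k$ Fredkin gates to write the eigenvalue of SWAP into an ancilla. Apply the phase $e^{\pm i\theta/2}$ and uncompute. All four gates commute with $\Pi$.

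\textbf{Controlled gates and complex parameters.} Conjugation by $(-1)^{a^\dagger a}$ changes the sign of $\theta$ in a displacement or beamsplitter. Their controlled versions are therefore obtained by conjugating with a controlled-$Z$ between the control qubit and the lowest bit of mode $a$. A parameter $\theta=re^{i\varphi}$ is obtained from the real parameter $r$ by conjugating with $e^{i\varphi a^\dagger a}$, or with $e^{i\varphi a^\dagger a/2}$ for single-mode squeezing. These conjugations commute with $\Pi$, so four gates with real $r$ remain.

\textbf{Gaussian gates.} We write each of the four as a product of $O(1)$ Fourier transforms and phases $e^{iQ}$, where $Q$ has degree at most two and coefficients at most $2^{O(L)}$ in size. The displacement is
\begin{equation}
e^{-i\sqrt2rP}=\cF^\dagger e^{-2i\sqrt\pi r\xi}\cF .
\end{equation}

The two-mode generators are
\begin{align}
a^\dagger b-b^\dagger a&=x_1\partial_2-x_2\partial_1,\\
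ab-a^\dagger b^\dagger&=x_1\partial_2+x_2\partial_1 .
\end{align}
The beamsplitter therefore maps $f$ to $f\circ\sR(r)$. After reducing $r$ modulo $2\pi$, this is six shears by~\eqref{eq:rot}. Two-mode squeezing composes $f$ with
\begin{equation}
\begin{pmatrix}\cosh r&\sinh r\\ \sinh r&\cosh r\end{pmatrix}
=\sU(\tanh\tfrac r2)\sV(\sinh r)\sU(\tanh\tfrac r2).
\end{equation}
The operator $f\mapsto f\circ\sU(c)$ is $\cF_1^\dagger e^{2\pi ic\xi_1x_2}\cF_1$, and exchanging the modes gives the operator for $\sV(c)$.

For single-mode squeezing, put $\mathcal U(c)=e^{-icP^2/2}$ and $\mathcal V(c)=e^{icX^2/2}$. In the Heisenberg picture these act on $(X,P)^{\mathsf T}$ by $\sU(c)$ and $\sV(c)$. The squeezing gate acts by $\operatorname{diag}(c,1/c)$ with $c=e^{-r}$. By~\eqref{eq:scale},
\begin{equation}
e^{r(aa-a^\dagger a^\dagger)/2}
=\mathcal U(c)\mathcal V(-1/c)\mathcal U(c-1)\mathcal V(1)\mathcal U(-1).
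\end{equation}
There is no extra phase in this identity. Both sides lie in the metaplectic double cover of $\mathrm{SL}_2(\mathbb R)$~\cite{folland} and have the same image, so they agree up to sign. Both are continuous in $r$ and equal the identity at $r=0$.

\textbf{Assembly.} Let $G$ be one of these four gates, and let $\widetilde G$ be the cheap circuit that performs the same sequence of phases and Fourier transforms on position registers. Phases act pointwise on samples, and every intermediate function is tame. Lemma~\ref{lem:sample} therefore gives $\widetilde G\ket{h_n}\approx\ket{Gh_n}$. For two modes, $n$ denotes a pair and $h_n$ a tensor product. Take $C=\cW^\dagger\widetilde G\cW$, with one copy of $\cW$ for each mode. By Lemmas~\ref{lem:load} and~\ref{lem:sample},
\begin{equation}
\begin{split}
\bra{n',0}C\ket{n,0}&\approx\bra{h_{n'}}\widetilde G\ket{h_n}\\
&\approx\braket{h_{n'}|Gh_n}\approx\bra{n'}G\ket n
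\end{split}
\end{equation}
for all $n,n'$ below the cutoff. Multiplying by the dimension bounds the operator norm of the error, which is again negligible. Choosing $q=O(L)$ proves~\eqref{eq:compile}.
\end{proof}

The same proof covers qubit $R_z$ gates and Kerr gates. A SNAP gate acting on all levels at once costs $O(S)$ further gates if its phases are computed to the required precision by a Boolean circuit of size $S$.

\subsection{Qumode readout and the cutoff}

Between gates each qumode is back in its $k$-qubit Fock register, so a number-resolving measurement is a measurement in the computational basis. The ancillas carry further information. Truncating $a$ and $a^\dagger$ can silently produce unphysical states, as illustrated in~\cite{bq}. With~\eqref{eq:compile}, amplitude that leaves the truncated space shows up as a nonzero ancilla, and a standard telescoping argument turns this into a certificate.

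\begin{corollary}\label{cor:cert}
Compile gates $G_1,\dots,G_m$ to error $\eps$ each and apply them to a unit vector $\psi$ in the range of $\Pi$, measuring the ancillas after each gate. Let $\tilde\phi$ be the unnormalized output when all outcomes are zero, and let $p_{\rm fail}=1-\|\tilde\phi\|^2$. Then
\begin{equation}
\|G_m\cdots G_1\psi-\tilde\phi\|\le m\eps+\sqrt{m(p_{\rm fail}+2m\eps)}.
\end{equation}
\end{corollary}

\begin{proof}
Put $\phi_0=\psi$ and $\phi_j=\Pi G_j\phi_{j-1}$. All the operators involved are contractions, so $\|\tilde\phi-\phi_m\|\le m\eps$ and $1-\|\phi_m\|^2\le p_{\rm fail}+2m\eps$. Telescoping gives
\begin{equation}
\|G_m\cdots G_1\psi-\phi_m\|\le\sum_{j=1}^m\|(1-\Pi)G_j\phi_{j-1}\|.
\end{equation}
The square of the $j$th term is $\|\phi_{j-1}\|^2-\|\phi_j\|^2$. By the Cauchy-Schwarz inequality, the sum is at most $\sqrt{m(1-\|\phi_m\|^2)}$.
\end{proof}

\subsection{Warnings}

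\subsubsection{The cost cannot be reduced much further}
The following bound shows that Theorem~\ref{thm:gates} is optimal for the instruction set up to the factor $\log^3L$. Its second half uses a number-theoretic argument of a kind familiar from single-qubit synthesis; see, for example,~\cite{beverland}.

\begin{theorem}\label{thm:lower}
With any number of ancillas, compiling the beamsplitter to error $\eps$ takes at least $k$ gates at $\theta=\pi/2$, and at least $\log_2(1/(3\eps))$ gates at $\theta=\arcsin(2\eps)$. Its worst-case cost is therefore $\Omega(L)$.
\end{theorem}

\begin{proof}
At $\theta=\pi/2$ the gate maps $\ket{n_1,n_2}$ to $\pm\ket{n_2,n_1}$. Each of the $2k$ data qubits changes its value on some basis state, so each must be touched by the circuit. This takes at least $k$ gates.

At $\theta=\arcsin(2\eps)$ we have $\bra{1,0}G\ket{0,1}=2\eps$, so the circuit has a matrix element $z$ with $0<|z|\le3\eps$. If the circuit has $m$ gates, then $z=y/2^{m/2}$ with $y\in\mathbb Z[\omega]$ and $\omega=e^{i\pi/4}$. The automorphism $\omega\mapsto-\omega$ commutes with complex conjugation and so preserves unitarity. The image $y'$ of $y$ thus satisfies $|y'|\le2^{m/2}$. The field norm $|y|^2|y'|^2$ is a positive integer, which gives $|z|\ge2^{-m}$. Hence $2^{-m}\le3\eps$.
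\end{proof}

\subsubsection{The bounds are asymptotic}
We have not optimized the constants, and both the fast arithmetic and the ratio $q/L$ make them large. We claim no advantage at the small cutoffs used in present simulations. Our bounds on depth and ancilla number are those implied by the gate count, $O(L\log^3L)$.

\section{Use Cases}

\subsection{Cat states and Wigner functions}

In the guiding example, displacing the vacuum by $\pm\alpha$ gives a Poisson distribution of boson numbers with mean $|\alpha|^2$. A cutoff $N=O(|\alpha|^2+\log(1/\eps))$ makes the leakage probability at most $\eps$. The number of gates is then nearly linear in $\log(2+|\alpha|)+\log(1/\eps)$.

The Wigner function of a state $\psi$ is
\begin{equation}
W(\alpha)=\frac2\pi\bra\psi e^{2\alpha a^\dagger-2\alpha^*a}(-1)^{\hat n}\ket\psi .
\end{equation}
If $\psi$ lies below the cutoff, this expression involves only the block of the displacement specified in~\eqref{eq:compile}. Adding a control to a Clifford+$T$ circuit costs a constant factor, using one more ancilla. A Hadamard test with $O(L\log^3L)$ gates therefore has expectation $\frac\pi2W(\alpha)$ to within $\eps$, for every $|\alpha|\le2^{L-1}$. No cutoff artifact appears, even when the displaced state lies far above the cutoff.

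\subsection{Bose-Hubbard model}

On a lattice with $V$ sites and $E$ bonds, consider
\begin{equation}
\begin{split}
H={}&-J\sum_{\langle ij\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)\\
&+\sum_i\Big(\frac U2\hat n_i(\hat n_i-1)-\mu_0\hat n_i\Big).
\end{split}
\end{equation}
A first-order Trotter step consists of $E$ beamsplitters and $V$ diagonal gates with quadratic phases. If the total boson number is less than $N$, no gate leaks past the cutoff. One step then compiles to error $\eps$ with $O((V+E)L'\log^3L')$ gates, where $L'=\log_2(N(V+E)/\eps)$. The Trotter error itself is unaffected by compilation.

\subsection{Rotations of large spins}

The two-mode states with $n_1+n_2=2j<N$ carry the spin-$j$ representation of $\mathrm{SU}(2)$. In Euler angles, any rotation is one beamsplitter between phase space rotations. Compile these to error $O(\eps^2)$, so that the ancillas return to zero within $O(\eps)$ in norm. Theorem~\ref{thm:gates} then implements any rotation with $O(L\log^3L)$ gates. The balanced beamsplitter gives the Kravchuk transform, up to diagonal phases. These reductions are those of~\cite{iyer,kravchuk,qopt}, and our contribution to them is the nearly linear cost.

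\section{Conclusions and Future Work}

We have compiled the Bosonic Qiskit instruction set, in its own binary Fock encoding, into Clifford+$T$ circuits of size $O(L\log^3L)$, and shown that $\Omega(L)$ gates are necessary. The main step lowers the cost of the quantum Hermite transform from $\widetilde O(L^3)$ to $O(L\log^3L)$. Asymptotically, the number of qubit gates needed to replace one native oscillator gate is thus nearly the number of bits that specify its cutoff and its precision.

\subsection{Depth and logarithmic factors}

The factor $\log^3L$ comes from elementary function evaluation, the Fourier transform, the coin of Lemma~\ref{lem:coin}, and the generic conversion of Turing machines to circuits. We do not know whether it can be removed, or whether nearly linear size can be combined with depth polylogarithmic in $L$.

\subsection{Other special functions}

Lemma~\ref{lem:coin} shows that exact amplitude amplification can work with a normalization that is sampled and never computed. Other orthogonal polynomial transforms~\cite{qopt,su2} are normalized by ratios of Gamma functions, and it is natural to ask whether the same idea gives nearly linear circuits for them.

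\end{document}
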